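\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[subsection]{Examples}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cq}{{/\!\!/}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Lifting nonflat mappings over invariants]
{A sharp chain rule for definable functions and lifting nonflat mappings over invariants}
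\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a bounded, possibly discontinuous function, definable in an o-minimal structure, with $|\nabla g|\le 1/\rho$, where $\rho$ is the distance to its singular set. We prove that the variation of $g$ along a $C^k$-curve $f$ is at most a constant times $1+\int(\|f^{(k)}\|_\infty/\rho\circ f)^{1/k}$. The exponent is sharp. This inequality replaces resolution of singularities in the problem of weak lifting over the invariants of a reductive or compact group. Every $C^\infty$-mapping of several variables whose discriminant has no zero of infinite order has local lifts which are smooth off a closed set of finite codimension one measure and have integrable derivative. For compact groups the derivative can be taken bounded. The first statement was known for quasianalytic mappings, and the second was open even for those, unless the representation is polar. We also bound the variation of the spectral projections of a $C^k$-family of Hermitian matrices by the integral of the spectral gap to the power $-1/k$, and we determine the Taylor series which guarantee eigenvectors of bounded variation in any number of parameters.
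\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a rational complex representation of a reductive linear algebraic group $G$ (the \emph{complex case}), or an orthogonal real representation of a compact Lie group $G$ (the \emph{real case}). Homogeneous generators of the algebra of invariant polynomials form a mapping $\si=(\si_1,\dots,\si_n)$ whose image $Y=\si(V)$ parameterizes the closed orbits. A \emph{lift} of a mapping $f:\R^q\supseteq U\to Y$ is a mapping $\bar f$ into the union of the closed orbits with $\si\circ\bar f=f$. The problem is to find lifts that keep as much as possible of the regularity of $f$. For the symmetric group acting on $\C^n$, this means choosing the roots of a polynomial whose coefficients depend on parameters.

If $q\ge2$, monodromy forces lifts to jump. One then hopes for a lift in the class $\cW$: it is smooth off a closed set $E$ with $\cH^{q-1}(E)<\infty$, and its derivative is integrable. Such lifts are special functions of bounded variation ($SBV$). Rainer \cite{Rai12} obtained $\cW$-lifts for mappings in a quasianalytic class admitting resolution of singularities. For real polar representations he showed that the derivative can be taken bounded off $E$ (the class $\cL$). He left open what the optimal assumptions are, and whether polarity is needed.

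Since then much has been learned about smooth data; see table \ref{summary} and the survey \cite{PR23}. Ghisi and Gobbino \cite{GG13} and Parusi\'nski and Rainer \cite{PR18,PR21} found the optimal Sobolev regularity of continuous roots and of continuous lifts for finite groups. By \cite{PR20}, the roots of a smooth family of polynomials can be chosen in $SBV$, but in general not in $\cW$. These results depend on the fact that the oscillations and jumps of the roots become small where the roots collide. Eigenvectors behave differently, and so does the measure of $E$. In several parameters both have been controlled through blow-ups, for analytic or quasianalytic data \cite{KP08,Rai11}.

Our main result, theorem \ref{main}, is an estimate which needs neither continuity nor quasianalyticity. Let $\rho\ge0$ be a $1$-Lipschitz function on $\R^N$, such as the distance to a closed set. Let $g$ be a bounded $C^1$-function on $\{\rho>0\}$ with $|\nabla g|\le1/\rho$. If $g$ and $\rho$ are semialgebraic, or definable in any o-minimal structure, then every $C^k$-curve $f$ with $|f^{(k)}|\le\beta$ satisfies
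\[
 \#\{\rho\circ f=0\}+\int|(g\circ f)'|\,dt
 \le C\Big(1+\int\Big(\frac{\beta}{\rho\circ f}\Big)^{1/k}dt\Big),
 \qquad C=C(g,\rho,k).
\]
For $k=1$ the bound for the integral is the ordinary chain rule. The gain for large $k$ is that an arbitrarily small negative power of $\rho\circ f$ is enough. Such powers are integrable as soon as $\rho\circ f$ dominates a power of a smooth function with zeros of finite order. We draw the following consequences.
\begin{enumerate}
\item A $C^\infty$-mapping into $Y$ has local $\cW$-lifts if it is \emph{normally nonflat}, which means that one function, its discriminant, has no zero of infinite order (theorem \ref{lift}). This holds for all representations and all $q$, and finitely many derivatives suffice. Quasianalytic mappings are normally nonflat, so the weak lifting theorems of \cite{Rai12} are special cases.
\item In the real case the lift can be taken in $\cL$, for every representation (theorem \ref{liftR}). This answers the question in \cite[Section 7]{Rai12}.
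\item The variation of the spectral projections of a $C^k$-family of Hermitian matrices is controlled by $\int\gamma^{-1/k}$, where $\gamma$ is the spectral gap (theorem \ref{proj}). Classical perturbation theory gives $\int\gamma^{-1}$. An application is $L^2$ well-posedness for uniformly diagonalizable hyperbolic systems with finitely degenerate smooth coefficients depending on time (corollary \ref{cauchy}).
\item Smooth multiparameter families of normal matrices with nonflat discriminant have orthonormal eigenbases in $\cW$. General matrices have Schur decompositions in $\cW$ (theorem \ref{eigen}). For smooth families, extensions of Rellich's theorem \cite{Rel37} were known in one parameter \cite{AKLM98}.
\item For Hermitian eigenvectors, and for roots of polynomials when $q\ge2$, no weaker condition on the Taylor series suffices (theorem \ref{converse}).
\end{enumerate}
We do not treat the $SBV$-lifting problem for flat mappings, for which $\cW$-lifts need not exist.

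The proof of the inequality has two steps. A combinatorial argument bounds the number of Taylor polynomials needed to approximate $f$ within a fraction of $\rho\circ f$. One polynomial has to serve for infinitely many scales near a zero of $\rho\circ f$; a dyadic decomposition would give a divergent sum. The second step transfers the o-minimal bound on the variation from each polynomial to $f$.

Several ingredients are borrowed. Treating smooth mappings through Taylor polynomials and semialgebraic bounds is Yomdin's method \cite{YC04}. Following a definable curve of worst points is the idea behind Kurdyka's inequality \cite{Kur98}. Placing cuts by the coarea formula is familiar from \cite{DI03,PR20}. Finiteness of the measure of the zero set of a smooth function of finite order is due to B\"ar \cite{Bar99}. The closest result to (3) that we know is the bound of order $(\min\gamma)^{-1/2}$ for the length of a path of ground states in \cite{CXS14}; that bound, unlike ours, is independent of the size of the matrices.

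\begin{table}[ht]
\caption{Local regularity of lifts; $d=\max_j\deg\si_j$.}\label{summary}
{\scriptsize
\begin{tabular}{|l|c|l|l|l|}
\hline
Representation & $q$ & $f$ & $\bar f$ & Reference\\
\hline\hline
real & $1$ & $C^\infty$, normally nonflat & $C^\infty$ & \cite{AKLM00}\\
real & $1$ & $C^{d-1,1}$ & Lipschitz & \cite{PR16}\\
complex & $1$ & $C^\infty$, normally nonflat & $W^{1,1}$ & \cite{LMR12}\\
complex, polar & $1$ & $C^{d-1,1}$ & $W^{1,p}$, $p<d/(d-1)$ & \cite{PR21}\\
\hline
$\mathrm S_n$ on $\C^n$ & $\ge1$ & $C^\infty$ & $SBV$ & \cite{PR20}\\
complex or real & $\ge1$ & quasianalytic & $\cW$ & \cite{Rai12}\\
real, polar & $\ge1$ & quasianalytic & $\cL$ & \cite{Rai12}\\
\hline
complex & $\ge1$ & $C^\infty$, normally nonflat & $\cW$ & theorem \ref{lift}\\
real & $\ge1$ & $C^\infty$, normally nonflat & $\cL$ & theorem \ref{liftR}\\
\hline
\end{tabular}}
\end{table}

\subsection*{Notation}
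Throughout, $M$ is a smooth Riemannian manifold of dimension $q$, and $W\Subset M$ means that $W$ is open and relatively compact. The $j$-dimensional Hausdorff measure is $\cH^j$. A function has \emph{order at most $\mu$} if at every point one of its derivatives of order $\le\mu$ is nonzero; we always take $\mu\ge1$. A smooth function is \emph{flat} at a point if its Taylor series there is zero. We put $1/0=\infty$.

\section{The setting}

\subsection{The complex case}\label{complex}
See \cite{Lun73,Sch80}. The variety $Y=V\cq G$ is a finite disjoint union of smooth irreducible locally closed strata $Y_{(H)}$, one for each conjugacy class of isotropy groups of closed orbits. The frontier of a stratum consists of strata of smaller dimension. The set $V_{\langle H\rangle}$ of points with closed orbit and isotropy group $H$ is Zariski open in $V^H$. The mapping $\si:V_{\langle H\rangle}\to Y_{(H)}$ is a principal bundle, hence a surjective submersion.

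Fix a Hermitian product invariant under a maximal compact subgroup, and let $\fg$ be the Lie algebra of $G$. By \cite{KN79}, an orbit is closed if and only if it meets the closed cone $\{v:\fg v\perp v\}$. On this cone $\si$ vanishes only at $0$. By homogeneity there is a constant $C_0$ such that every closed orbit contains a vector $v$ with
\begin{equation}\label{KN}
 |v|<C_0(1+|\si(v)|).
\end{equation}

\subsection{The real case}\label{real}
See \cite{Sch80,PS85}. Here $\si$ is proper and its fibers are the orbits. The closed semialgebraic set $Y$ is a finite disjoint union of Nash (i.e.\ semialgebraic analytic) submanifolds $Y_{(H)}$, indexed by the orbit types. Again the frontier of a stratum consists of strata of smaller dimension. The union $V_{(H)}$ of the orbits of type $(H)$ is a manifold, and $\si:V_{(H)}\to Y_{(H)}$ is a submersion. For $v\in V_{(H)}$, the rank of $d\si(v):V\to\R^n$ equals $\dim Y_{(H)}$.

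\subsection{Normal nonflatness}\label{nonflat}
In both cases we view $Y$ as a subset of some $\R^N$. Let $Y_m$, $Y_{\le m}$, $Y_{<m}$ be the unions of the strata of dimension $m$, $\le m$, $<m$ (complex dimension in the complex case). Fix a real polynomial $\Delta_m$ on $\R^N$ with
\[
 Y\cap\{\Delta_m=0\}=Y_{<m}.
\]
In the complex case take $\sum|h_i|^2$, where the $h_i$ are equations of $Y_{<m}$. In the real case express the sum of the squares of the $m\times m$ minors of $d\si$, which is invariant, as $\Delta_m\circ\si$. Then $Y_m$ is a Nash submanifold which is closed in $\{\Delta_m\ne0\}$.

For $f:M\to Y$ let $m$ be minimal with $f(M)\subseteq Y_{\le m}$. We call $\Delta_f:=\Delta_m\circ f$ the \emph{discriminant} of $f$. A smooth $f$ is \emph{normally nonflat} if $\Delta_f$ is nowhere flat. By the \L ojasiewicz inequality this does not depend on the choice of $\Delta_m$. It is the several variable form of the condition used for curves in \cite{AKLM00,LMR12}.

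By definition $\Delta_f\not\equiv0$. So if $M$ is connected and the real components of $f$ lie in a quasianalytic algebra, then $f$ is normally nonflat. No further closure property of the algebra is required.

\subsection{The classes $\cW$ and $\cL$}\label{classes}
Let $W\Subset M$. A bounded mapping $u$ from $W$ to a vector space belongs to $\cW(W)$ if there is a relatively closed $E\subseteq W$ with $\cH^{q-1}(E)<\infty$ such that $u$ is $C^1$ on $W\setminus E$ and $\nabla u\in L^1(W\setminus E)$. It belongs to $\cL(W)$ if, in addition, $\nabla u$ is bounded on $W\setminus E$. These are the classes of \cite{Rai12}, except that the smoothness off $E$ will be specified separately. For $W\Subset\R^q$ we have $\cW(W)\subseteq SBV(W)$, by \cite[4.4]{AFP00}.

\subsection{Definable sets and Nash mappings}\label{omin}
``Definable'' refers to a fixed o-minimal expansion of the real field. For the applications it may be read as ``semialgebraic''. We use three standard facts \cite{vdD98}.
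\begin{enumerate}
\item[(O1)] In a definable family of subsets of $\R$, the number of connected components is bounded.
\item[(O2)] In a definable family of nonempty sets, a point of each set can be chosen as a definable function of the parameter.
\item[(O3)] In a definable family of functions $u_a:\R\supseteq X_a\to[-1,1]$, each $u_a$ is $C^1$ off a finite set, and $\int_{X_a}|u_a'|$ is bounded independently of $a$. (The number of intervals of monotonicity is bounded.)
\end{enumerate}
Nash manifolds may have components of different dimensions. The following result is proved in \cite[Section 2.4 and Appendix A]{AG10}.
\begin{enumerate}
\item[(N)] If $\pi:T\to S$ is a surjective Nash submersion, then $S$ has a finite cover by open semialgebraic subsets on each of which $\pi$ has a Nash section.
\end{enumerate}

\section{A chain rule of order $k$ for definable functions}

\subsection{Scales}\label{scale}
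A \emph{scale} is a definable $1$-Lipschitz function $\rho:\R^N\to[0,\infty)$. A definable $C^1$-mapping $g$ on $\{\rho>0\}$ is \emph{controlled by $\rho$} if $|g|+\rho\,|\nabla g|$ is bounded.

Every bounded definable $C^1$-mapping on an open set $O$ is controlled by a scale with $\{\rho>0\}=O$. Indeed, let $\rho(y)$ be the supremum of the $r\in(0,1]$ such that $B(y,r)\subseteq O$ and $|\nabla g|\le1/r$ on $B(y,r)$, and let $\rho=0$ off $O$.

\begin{theorem}[Chain rule of order $k$]\label{main}
Let $g$ be controlled by the scale $\rho$ and let $k\ge1$. There is a constant $C=C(g,\rho,k)$ with the following property. If $I$ is a compact interval, $\beta>0$, and $f\in C^k(I,\R^N)$ satisfies $|f^{(k)}|\le\beta$, then, with $Z=\{t\in I:\rho(f(t))=0\}$,
\begin{equation}\label{eq:main}
 \#Z+\int_{I\setminus Z}|(g\circ f)'(t)|\,dt
 \le C\Big(1+\int_I\Big(\frac{\beta}{\rho(f(t))}\Big)^{1/k}dt\Big).
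\end{equation}
\end{theorem}

The constant depends neither on $I$ nor on the lower derivatives of $f$.

\subsection{Normalization}\label{normal}
We may assume that $g$ is real valued, that $|g|+\rho|\nabla g|\le1$, and, after rescaling $t$, that $\beta=1$. Put
\[
 r(t):=\rho(f(t))^{1/k},\qquad \Lambda:=\int_I\frac{dt}{r(t)},\qquad
 J_t:=\{s\in I:|s-t|\le r(t)/2\}.
\]
We may assume $\Lambda<\infty$. Let $p_s$ be the Taylor polynomial of $f$ at $s$ of degree $k-1$. For $s,t\in I$,
\begin{equation}\label{taylor}
 |f(t)-p_s(t)|\le|t-s|^k,\qquad |f'(t)-p_s'(t)|\le|t-s|^{k-1}.
\end{equation}
For a polynomial curve $p$ of degree $<k$ and $s\in\R$ consider
\[
 X_{p,s}:=\{t\in\R:\rho(p(t))\ge(2^k+1)|t-s|^k\}.
\]
By (O1), these sets have at most $\kappa=\kappa(\rho,k)$ connected components. Set $b:=2^{2\kappa+1}-1$.

\begin{lemma}\label{count}
If $t_0<t_1<\dots<t_b$ are points of $I$ such that the intervals $J_{t_i}$ are pairwise disjoint, then
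\[
 \int_{t_0}^{t_b}\frac{dt}{r(t)}\ge\frac1{4b}.
\]
\end{lemma}

\begin{proof}
Suppose not. Call the $b$ intervals $[t_{i-1},t_i]$ \emph{gaps}. By disjointness, $r<2|\Gamma|$ at both endpoints of a gap $\Gamma$. Since $\int_\Gamma dt/r<1/(4b)$, there is an interior point $h_\Gamma$ of $\Gamma$ with $r(h_\Gamma)>4b|\Gamma|$.

Select a longest gap. The remaining gaps form two blocks, one on each side, of which one may be empty. Keep a block containing at least half of the remaining gaps, select a longest gap in it, and continue. A block of at least $2^j-1$ gaps leaves a block of at least $2^{j-1}-1$ gaps. So we can select $2\kappa+1$ gaps. Let $s$ be an endpoint of the last one.

Let $\Gamma$ be a selected gap. It was longest in a block which contains $s$ and has at most $b$ members. Hence $|h_\Gamma-s|\le b|\Gamma|$, and \eqref{taylor} gives
\[
 \rho(p_s(h_\Gamma))\ge r(h_\Gamma)^k-|h_\Gamma-s|^k
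 \ge(4^k-1)|h_\Gamma-s|^k\ge(2^k+1)|h_\Gamma-s|^k.
\]
The point $s$ is not interior to $\Gamma$. So the endpoint $e_\Gamma$ of $\Gamma$ farther from $s$ satisfies $|e_\Gamma-s|\ge|\Gamma|$, and
\[
 \rho(p_s(e_\Gamma))\le r(e_\Gamma)^k+|e_\Gamma-s|^k<(2^k+1)|e_\Gamma-s|^k.
\]
Thus $h_\Gamma\in X_{p_s,s}$ and $e_\Gamma\notin X_{p_s,s}$.

At least $\kappa+1$ selected gaps lie on the same side of $s$. Moving away from $s$ on that side, we meet their points $h_\Gamma$ and $e_\Gamma$ alternately. So $X_{p_s,s}$ has at least $\kappa+1$ components, a contradiction.
\end{proof}

\begin{lemma}\label{pierce}
There is a set $\Theta\subseteq I$ with $\#\Theta\le b(1+4b\Lambda)$ such that $\dist(t,\Theta)\le r(t)/2$ for all $t\in I$. In particular, $Z\subseteq\Theta$.
\end{lemma}

\begin{proof}
Suppose that $l$ of the intervals $J_t$ are pairwise disjoint. Applying lemma \ref{count} to consecutive groups of $b$ gaps, we get $\lfloor(l-1)/b\rfloor\le4b\Lambda$. Hence $l\le l_0:=\lfloor b(1+4b\Lambda)\rfloor$.

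For every finite family of intervals $J_t$ there are $l_0$ points of $I$ such that each interval contains one of them. This is the usual greedy argument: take the leftmost right endpoint, discard the intervals containing it, and repeat. The intervals which supply the chosen endpoints are pairwise disjoint, so there are at most $l_0$ steps.

Therefore the closed sets $\{(s_1,\dots,s_{l_0})\in I^{l_0}:s_i\in J_t\text{ for some }i\}$, $t\in I$, have the finite intersection property. By compactness they have a common point, and its coordinates form $\Theta$.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Lemma \ref{pierce} bounds $\#Z$. If $k=1$, then $|(g\circ f)'|\le1/r$ and we are done. Let $k\ge2$.

Divide $I$ at the points of $\Theta$ and at the midpoints between consecutive points of $\Theta$. We obtain at most $2\#\Theta$ intervals $I'$. Each has an endpoint $s\in\Theta$ such that
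\begin{equation}\label{tau}
 \tau:=|t-s|\le r(t)/2\qquad(t\in I').
\end{equation}
In particular $r>0$ on $I'\setminus\{s\}$. It suffices to prove
\begin{equation}\label{cell}
 \int_{I'\setminus\{s\}}|(g\circ f)'|\,dt\le C_1+3\int_{I'}\frac{dt}{r},
 \qquad C_1=C_1(g,\rho,k).
\end{equation}

Consider the definable set of triples $(p,s,t)$, with $p$ a polynomial curve of degree $<k$ and $t\ne s$, such that $\rho>0$ on the closed ball of center $p(t)$ and radius $\tau^k$. By (O2) there is a definable mapping $z(p,s,t)$ on this set which maximizes
\[
 |\nabla g(p(t)+\tau^kz)\cdot p'(t)|\quad\text{over }|z|\le1.
\]
Denote the maximum by $\Phi$ and put $u:=g(p(t)+\tau^kz(p,s,t))$. As functions of $t$, the function $u$ and the coordinates of $z$ are bounded by $1$, and they form definable families with parameter $(p,s)$. By (O3),
\begin{equation}\label{var}
 \int(|u'|+|z'|)\,dt\le C_1\quad\text{for all }(p,s).
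\end{equation}

Now take $p=p_s$ and $t\in I'\setminus\{s\}$. By \eqref{taylor}, the closed ball of center $p(t)$ and radius $\tau^k$ contains $f(t)$. By \eqref{tau}, each of its points $y$ satisfies $|y-f(t)|\le2\tau^k\le r^k/2$. Hence $\rho(y)\ge r^k/2$ and $|\nabla g(y)|\le2/r^k$. In particular $z$, $u$ and $\Phi$ are defined at $t$, and
\[
 |(g\circ f)'|\le|\nabla g(f)\cdot p'|+|\nabla g(f)|\,|f'-p'|
 \le\Phi+\frac{\tau^{k-1}}{r^k}\le\Phi+\frac1r.
\]
For all but finitely many $t$ we have
\[
 u'=\nabla g(p+\tau^kz)\cdot(p'\pm k\tau^{k-1}z+\tau^kz').
\]
Using \eqref{tau} and $k\le2^{k-1}$, we obtain
\[
 \Phi\le|u'|+\frac2{r^k}\big(k\tau^{k-1}+\tau^k|z'|\big)\le|u'|+|z'|+\frac2r.
\]
Together with \eqref{var} this proves \eqref{cell}. Summation over the intervals $I'$ gives \eqref{eq:main}. \qed

\begin{corollary}[Several variables]\label{cube}
Let $g$ be controlled by $\rho$. Let $Q=[0,1]^q$, and let $f\in C^k(Q,\R^N)$ satisfy $|\p_j^kf|\le\beta$ for all $j$, where $\beta>0$. Put $Z=\{\rho\circ f=0\}$. For every countably $\cH^{q-1}$-rectifiable Borel set $Z'\subseteq Z$,
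\[
 \cH^{q-1}(Z')+\int_{Q\setminus Z}|\nabla(g\circ f)|\,dx
 \le qC\Big(1+\int_Q\Big(\frac{\beta}{\rho\circ f}\Big)^{1/k}dx\Big).
\]
If the right side is finite, then $g\circ f$ is defined almost everywhere and belongs to $SBV((0,1)^q)$, and one may take its jump set for $Z'$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} on the segments parallel to the $j$-th axis, integrate over the other variables, and sum over $j$. By the area formula, the integral of the number of points of $Z'$ on these segments is $\int_{Z'}|\nu_j|\,d\cH^{q-1}$, where $\nu$ is the approximate unit normal. Since $\sum_j|\nu_j|\ge1$, the estimate follows.

Suppose that the right side is finite. On almost every such segment, the bounded function $g\circ f$ is absolutely continuous between finitely many points, and its variation is an integrable function of the segment. So $g\circ f\in SBV$, by the slicing theorems in \cite[Section 3.11]{AFP00}. Its jump set is rectifiable and contained in $Z$.
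\end{proof}

\section{Weak lifting over invariants}

\begin{lemma}\label{order}
Let $F\in C^\mu(M,\R)$ have order at most $\mu$. Then $|F|^{-\ep}$ is locally integrable for $0<\ep<1/\mu$, and $F^{-1}(0)$ is countably $\cH^{q-1}$-rectifiable.
\end{lemma}

\begin{proof}
In coordinates near a zero of $F$, there are a direction $e$ and $1\le j\le\mu$ with $|\p_e^jF|\ge c>0$. The sublevel estimate \cite[Section 2]{CCW99} says that
\begin{equation}\label{sub}
 |\{t\in I:|h(t)|<\delta\}|\le C_j(\delta/c)^{1/j}
 \quad\text{if }|h^{(j)}|\ge c\text{ on the interval }I.
\end{equation}
Applied on the lines of direction $e$, it gives the first claim. Every zero of $F$ lies on one of the $C^1$-hypersurfaces $\{\p^\alpha F=0,\ \nabla\p^\alpha F\ne0\}$ with $|\alpha|<\mu$. This gives the second.
\end{proof}

\begin{proposition}[Patching Nash sections]\label{patch}
Let $\Delta$ be a real polynomial on $\R^N$, and let $S$ be a closed Nash submanifold of $O=\{\Delta\ne0\}$. Let $S_1,\dots,S_l$ be open semialgebraic subsets covering $S$, and let $s_i:S_i\to\R^{N'}$ be Nash mappings which are bounded on bounded sets. There is an integer $L\ge1$, depending only on these data, with the following property.

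Let $f\in C^k(M,\R^N)$ satisfy $f(M)\cap O\subseteq S$. Assume that $\Delta\circ f$ has order at most $\mu$ and that $k>L\mu$. Then for every $W\Subset M$ there are a relatively closed set $E\subseteq W$ and a locally constant index $i(x)$ on $W\setminus E$, with $f(x)\in S_{i(x)}$, such that $\bar f(x):=s_{i(x)}(f(x))$ satisfies
\begin{equation}\label{eq:patch}
 \cH^{q-1}(E)+\int_{W\setminus E}|\nabla\bar f|
 \le C\Big(1+\int_{W'}|\Delta\circ f|^{-L/k}\Big)<\infty.
\end{equation}
Here $W'\supseteq\overline W$ is a finite union of compact coordinate cubes, and $C$ depends on $f$ only through a bound for $\|f\|_{C^k(W')}$.
\end{proposition}

\begin{proof}
Compose $s_i$ with the nearest point retraction of a Nash tubular neighborhood \cite[Section 8.9]{BCR98}. This extends $s_i$ to a Nash mapping on an open semialgebraic set $O_i\subseteq O$ with $O_i\cap S=S_i$, still bounded on bounded sets. Put $O_0=O\setminus S$. By \cite[C.11]{DM96} there are semialgebraic $C^1$-functions $h_i\ge0$ on $\R^N$ with $\{h_i>0\}=O_i$. For $1\le i\le l$ define on $O$
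\[
 \varphi_i:=\Big(\frac{h_i}{h_0+\dots+h_l}-\frac1{2l}\Big)_+^2,
 \qquad \psi_i:=\varphi_is_i,
\]
where $\psi_i=0$ off $O_i$. The support of $\varphi_i$ in $O$ lies in $O_i$. So $g:=(\varphi_i,\psi_i)_{i=1}^l$ is a semialgebraic $C^1$-mapping on $O$, bounded on bounded sets. At each point of $S$ we have $\varphi_i\ge2a$ for some $i$, where $a:=1/(8l^2)$.

A continuous semialgebraic function on a closed semialgebraic set has polynomial growth \cite[2.6.2]{BCR98}. We apply this to $|\nabla g(y)|$ on $\{(y,z):z\Delta(y)=1\}$ and find $L\ge1$ with
\[
 |\nabla g(y)|\le C\big(1+|y|+|\Delta(y)|^{-1}\big)^L\qquad(y\in O).
\]
Let $|f|\le R$ on $W'$. For small $\ep>0$, the function
\[
 \rho(y):=\ep\,|\Delta(y)|^L\,(R+1-|y|)_+
\]
is a scale which controls $g$, and $\rho\circ f\ge\ep|\Delta\circ f|^L$ on $W'$. Let $Z=\{x\in W:\Delta(f(x))=0\}$. By lemma \ref{order}, $Z$ is rectifiable and the integral on the right of \eqref{eq:patch} is finite. By corollary \ref{cube}, the right side of \eqref{eq:patch} bounds
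\[
 \cH^{q-1}(Z)+\int_{W\setminus Z}|\nabla(g\circ f)|.
\]

By the coarea formula there is $c\in(a,2a)$ such that the level sets $E_i:=\{x\in W\setminus Z:\varphi_i(f(x))=c\}$ satisfy
\[
 \sum_i\cH^{q-1}(E_i)\le\frac1a\sum_i\int_{W\setminus Z}|\nabla(\varphi_i\circ f)|.
\]
The set $E:=Z\cup E_1\cup\dots\cup E_l$ is closed in $W$. For $x\in W\setminus E$ let $i(x)$ be the least $i$ with $\varphi_i(f(x))>c$. This index exists and is locally constant. Where it equals $i$, we have $\bar f=(\psi_i/\varphi_i)\circ f$, and therefore
\[
 |\nabla\bar f|\le a^{-1}\big(|\nabla(\psi_i\circ f)|+|\bar f|\,|\nabla(\varphi_i\circ f)|\big).
\]
Since $\bar f$ is bounded, \eqref{eq:patch} follows.
\end{proof}

\begin{theorem}[$\cW$-lifting]\label{lift}
Let $V$ be a rational complex representation of a reductive group $G$, and let $f:M\to V\cq G$ be a normally nonflat $C^\infty$-mapping. On every $W\Subset M$ there is a lift $\bar f\in\cW(W)$. If $M$ is open in $\R^q$, then $\bar f\in SBV(W)$. Off the exceptional set $E$, the lift is locally the composite of $f$ with a real analytic mapping.

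More precisely, there is $L=L(G,V,\si,(\Delta_m)_m)$ such that the same holds, with the estimate \eqref{eq:patch}, whenever $f$ is $C^k$, $\Delta_f$ has order at most $\mu$, and $k>L\mu$.
\end{theorem}

\begin{proof}
A nowhere flat function has bounded order near $\overline W$. So it suffices to prove the second statement. Let $m$ be as in \ref{nonflat}. For each stratum $Y_{(H)}\subseteq Y_m$ consider
\[
 T_H:=\{(g,v)\in G\times V_{\langle H\rangle}:|gv|<C_0(1+|\si(v)|)\}.
\]
This is an open semialgebraic subset of a Nash manifold. The mapping $T_H\to Y_{(H)}$, $(g,v)\mapsto\si(v)$, is a submersion, and it is surjective by \eqref{KN}. By (N) it has Nash sections $(g_i,v_i)$ over a finite open semialgebraic cover. The mappings $s_i:=g_iv_i$ are Nash sections of $\si$. They take values in closed orbits and are bounded on bounded sets.

Apply proposition \ref{patch} with $\Delta=\Delta_m$ and $S=Y_m$. On $E$ choose any lift satisfying \eqref{KN}. As there are finitely many $m$, one $L$ serves for all.
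\end{proof}

In particular, if $f$ lies in a quasianalytic class which contains the analytic functions and is stable under composition, then $\bar f$ is of that class off $E$.

\section{Weak lifting in the real case}

Let $G$ be compact and $V$ real. A polar representation has a linear subspace meeting all orbits orthogonally. In general we shall find finitely many subspaces which meet the orbits at angles bounded from below.

For a linear subspace $\Sigma\subseteq V$ and $0<c<1$, let $T(\Sigma,c)$ be the set of all $w\in\Sigma$ such that
\begin{enumerate}
\item[(a)] $G_w$ fixes $\Sigma$ pointwise;
\item[(b)] the stratum of $Y$ through $\si(w)$ has the same dimension as $\Sigma$;
\item[(c)] $\dist(\xi,\fg w)>c|\xi|$ for all $\xi\in\Sigma\setminus\{0\}$.
\end{enumerate}

\begin{lemma}\label{slices}
There are $c\in(0,1)$ and finitely many subspaces $\Sigma$ such that every orbit meets one of the sets $T(\Sigma,c)$. Each nonempty $T(\Sigma,c)$ is open and semialgebraic in $\Sigma$, and $\si$ restricts to a local diffeomorphism from it to $Y_{\dim\Sigma}$.
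\end{lemma}

\begin{proof}
We prove the first claim, for all representations, by induction on the dimension and the number of components of $G$. Write $V=V^G\oplus V'$ orthogonally. If the subspaces $\Sigma'$ work for $V'$, then the subspaces $V^G\oplus\Sigma'$ work for $V$. So assume $V^G=\{0\}$. The zero subspace takes care of the orbit $\{0\}$.

Let $|v|=1$. Then $G_v\ne G$, and the induction hypothesis gives $c_v$ and finitely many subspaces $\Sigma$ for the action of $G_v$ on $N_v:=(\fg v)^\perp$. Note that $v\in N_v$. Let $B_v$ be a small ball in $N_v$ with center $v$. By the slice theorem, $GB_v$ is a neighborhood of $v$, and for $w\in B_v$ the isotropy group and the dimension of the stratum are the same for $(G,V)$ as for $(G_v,N_v)$.

Write $\fg=\fg_v\oplus\mathfrak m$. The mapping $X\mapsto Xv$ is an isomorphism from $\mathfrak m$ onto $N_v^\perp$. After shrinking $B_v$, we thus have $V=N_v\oplus\mathfrak mw$ for $w\in B_v$, and the projection onto $N_v$ along $\mathfrak mw$ has norm at most $2$. This projection maps $\fg w$ onto $\fg_vw$. Hence
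\[
 \dist(\xi,\fg_vw)\le2\dist(\xi,\fg w)\qquad(\xi\in N_v,\ w\in B_v).
\]
Since $B_v$ is $G_v$-invariant, every $G$-orbit in $GB_v$ meets one of the sets $T(\Sigma,c_v/2)$. Finitely many $GB_v$ cover the unit sphere, and the sets $T(\Sigma,c)$ are invariant under positive dilations. The first claim follows.

Let $H$ be the pointwise stabilizer of $\Sigma$. For $w\in\Sigma$, condition (a) means $G_w=H$. By the slice theorem this defines an open subset of $\Sigma$. On it $\dim\fg w$ is constant, so (c) is an open condition, and (b) means $\dim\Sigma=\dim Y_{(H)}$. All conditions are semialgebraic, because compact linear groups are algebraic. The kernel of $d\si(w)$ on $T_wV_{(H)}$ is $\fg w$, which meets $\Sigma$ trivially by (c). So $\si:T(\Sigma,c)\to Y_{(H)}$ is a local diffeomorphism.
\end{proof}

\begin{theorem}[$\cL$-lifting -- real version]\label{liftR}
Let $V$ be any orthogonal representation of a compact Lie group $G$, and let $f:M\to V/G=\si(V)$ be a normally nonflat $C^\infty$-mapping. On every $W\Subset M$ there is a lift $\bar f\in\cL(W)$. The remaining assertions of theorem \ref{lift} hold as well, with $\cL$ in place of $\cW$.
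\end{theorem}

\begin{proof}
Let $m$ be as in \ref{nonflat}. By lemma \ref{slices} and (N), there is a finite open semialgebraic cover of $Y_m$ with Nash sections $s_i$ of $\si$, each taking values in one of the sets $T(\Sigma,c)$. They are bounded on bounded sets, since $\si$ is proper. Proposition \ref{patch} gives a lift $\bar f\in\cW(W)$, chosen arbitrarily on $E$. We may assume $L\ge d=\max_j\deg\si_j$, so that $f$ is $C^d$. It remains to bound $\nabla\bar f$.

We use \cite[Theorem 1 and Remark 1]{PR16}: given intervals $I_0\Subset I_1$, a curve in $\si(V)$ which is $C^{d-1,1}$ near $\overline I_1$ has a Lipschitz lift on $I_0$, whose Lipschitz constant is bounded in terms of the representation, the intervals, and the $C^{d-1,1}(\overline I_1)$-norm of the curve. Apply this to the curves $t\mapsto f(x+te_j)$ in finitely many charts covering $\overline W$. Since $G$ acts by isometries, we get a constant $C$ such that
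\[
 \dist\big(\bar f(x+te_j),\,G\bar f(x)\big)\le C|t|
\]
for all $x\in W$ and small $t$. For $x\notin E$, dividing by $|t|$ and letting $t\to0$ yields
\[
 \dist\big(\p_j\bar f(x),\,\fg\bar f(x)\big)\le C.
\]
Near $x$ the lift takes values in a single $T(\Sigma,c)$, so $\p_j\bar f(x)\in\Sigma$. By (c), $|\p_j\bar f(x)|\le C/c$.
\end{proof}

\section{Perturbation of matrices}

\subsection{The spectral gap}\label{gap}
Fix $2\le m\le n$ and $K\ge1$. Let $\cD$ be the set of diagonalizable complex $n\times n$ matrices with at most $m$ distinct eigenvalues, all real, whose eigenprojections have operator norm at most $K$. For $K=1$ and $m=n$ these are the Hermitian matrices. If $A\in\cD$ has $m$ distinct eigenvalues $\lambda_1<\dots<\lambda_m$, let $P_1(A),\dots,P_m(A)$ be the eigenprojections and put
\[
 \gamma(A):=\min_i(\lambda_{i+1}-\lambda_i).
\]
Otherwise put $\gamma(A):=0$.

\begin{theorem}[Variation of spectral projections]\label{proj}
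Let $Q=[0,1]^q$, and let $A:Q\to\cD$ be $C^k$ with $\|\p_j^kA\|\le\beta$ for all $j$, where $\beta>0$. Then
\[
 \sum_{i=1}^m\int_{\{\gamma\circ A>0\}}|\nabla(P_i\circ A)|\,dx
 \le C(n,K,k,q)\Big(1+\int_Q\Big(\frac{\beta}{\gamma\circ A}\Big)^{1/k}dx\Big).
\]
If the right side is finite, then the $P_i\circ A$ belong to $SBV$. The $\cH^{q-1}$-measure of their jump sets obeys the same bound, and so does the number of zeros of $\gamma\circ A$ if $q=1$.
\end{theorem}

\begin{proof}
Put $c=1/(16mK)$. Let $A\in\cD$ with $\gamma=\gamma(A)>0$, and let $B$ be any matrix with $\|B-A\|<c\gamma$. Outside the open discs of radius $\gamma/8$ about the eigenvalues of $A$ we have $\|(z-A)^{-1}\|\le8mK/\gamma$, and hence $\|(z-B)^{-1}\|\le16mK/\gamma$. So the spectrum of $B$ lies in these discs. By continuity along the segment from $A$ to $B$, it meets each of them. Integrating the resolvent over their boundaries, we obtain projections $P_i(B)$ with
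\begin{equation}\label{riesz}
 \|P_i(B)\|\le2mK,\qquad\|dP_i(B)\|\le32m^2K^2/\gamma.
\end{equation}

These projections do not depend on $A$. Indeed, the real parts of two eigenvalues of $B$ differ by less than $\gamma/4$ if they lie in the same disc, and by more than $3\gamma/4$ otherwise. So the groups are obtained by cutting the ordered real parts at the $m-1$ largest gaps. This also bounds $\gamma$ in terms of $B$.

Consequently
\[
 \rho(B):=\sup_{A\in\cD}\big(c\gamma(A)-\|B-A\|\big)_+
\]
is finite, and it is a semialgebraic scale on the space of all matrices. The mapping $g=(P_1,\dots,P_m)$ is semialgebraic and analytic on $\{\rho>0\}$, and it is controlled by $\rho$, by \eqref{riesz}. On $\cD$ we have $\rho\ge c\gamma$. Moreover $\rho=0$ where $\gamma=0$, since $\rho(B)>0$ forces $B$ to have at least $m$ distinct eigenvalues. Apply theorem \ref{main} and corollary \ref{cube}.
\end{proof}

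\begin{corollary}[Hyperbolic systems]\label{cauchy}
Let $A_1,\dots,A_l$ be $C^k$-curves of $n\times n$ matrices on $[0,1]$. Assume that $A(t,\xi)=\sum_j\xi_jA_j(t)$ lies in $\cD$ for all $t$ and all $\xi\in\R^l$, and that
\begin{equation}\label{hyp}
 \sup_{|\xi|=1}\int_0^1\gamma(A(t,\xi))^{-1/k}\,dt<\infty.
\end{equation}
Then the Cauchy problem for $\p_tu=\sum_jA_j(t)\p_{x_j}u$ is well posed in $L^2(\R^l)$, with $\|u(t)\|_{L^2}\le C\|u(0)\|_{L^2}$.

Condition \eqref{hyp} holds for large $k$ if the $A_j$ are $C^\infty$ and, for each $\xi\ne0$, the function $t\mapsto\Delta(t,\xi):=\det(\tr A(t,\xi)^{i+j})_{0\le i,j<m}$ is nowhere flat.
\end{corollary}

\begin{proof}
Fix $\xi\ne0$. The Fourier transform $v(t)=\hat u(t,\xi)$ solves $v'=\mathrm iA(t,\xi)v$. The projections $P_i(t)=P_i(A(t,\xi))$ depend only on $\xi/|\xi|$. By theorem \ref{proj}, the number of zeros of the gap and $\sum_i\int\|P_i'\|$ are bounded uniformly in $\xi$. Between the zeros, the energy $\mathcal E=\sum_i|P_iv|^2$ satisfies $|v|^2/m\le\mathcal E\le mK^2|v|^2$. Since the eigenvalues are real,
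\[
 \mathcal E'=2\operatorname{Re}\sum_i\langle P_i'v,P_iv\rangle\le C\sum_i\|P_i'\|\,\mathcal E.
\]
Gronwall's lemma and the continuity of $v$ give $|v(t)|\le C|v(0)|$, uniformly in $\xi$. Plancherel's theorem yields the first claim.

The determinant $\Delta$ vanishes if $\gamma=0$. Otherwise it equals $\prod_{i<j}(\lambda_i-\lambda_j)^2$ times the product of the multiplicities. So $0\le\Delta\le C\gamma^2$ for $|\xi|=1$. Compactness of $[0,1]\times\{|\xi|=1\}$ and \eqref{sub} give \eqref{hyp}.
\end{proof}

Some hypothesis is needed here: uniformly diagonalizable systems with $C^\infty$-coefficients can be ill posed \cite{Tar94,CM15}.

\begin{theorem}[Eigenvectors in several parameters]\label{eigen}
Let $A$ be a $C^\infty$-family of complex $n\times n$ matrices on $M$, and let $W\Subset M$.
\begin{enumerate}
\item Suppose that each $A(x)$ is normal with at most $m$ distinct eigenvalues, and that $\Delta(A):=\det(\tr(A^iA^{*j}))_{0\le i,j<m}$ is nowhere flat on $M$. Then there is a family of unitary matrices $U\in\cW(W)$ such that $U^*AU$ is diagonal.
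\item Suppose that the discriminant of the characteristic polynomial of $A$ is nowhere flat on $M$. Then there is a family of unitary matrices $U\in\cW(W)$ such that $U^*AU$ is upper triangular.
\end{enumerate}
In both cases $U$ is $C^\infty$ off the exceptional set.
\end{theorem}

\begin{proof}
(1) The Gram determinant $\Delta$ is a real polynomial. It is nonzero at a normal matrix if and only if that matrix has at least $m$ distinct eigenvalues. So the set $S$ of normal matrices with exactly $m$ distinct eigenvalues is closed in $\{\Delta\ne0\}$. It is a Nash submanifold: it is locally parameterized by $(\lambda_i,P_i)\mapsto\sum\lambda_iP_i$, with $(P_i)$ in a flag manifold, and the Riesz projections provide an analytic inverse. It follows that $(U,D)\mapsto UDU^*$ is a surjective Nash submersion onto $S$, where $U$ is unitary and $D$ is diagonal with exactly $m$ distinct entries. Apply (N) and proposition \ref{patch}, and diagonalize arbitrarily on $E$.

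(2) Let $\Delta$ be the squared modulus of the discriminant and $S=\{\Delta\ne0\}$. Use $(U,D)\mapsto UDU^*$ with $D$ upper triangular with distinct diagonal entries. This is a surjective submersion onto $S$, because the Gram--Schmidt process, applied to the ordered eigenvectors, gives a smooth local section through any prescribed point. Conclude as before.
\end{proof}

\section{Optimality}

\begin{examples}
The exponent $1/k$ in theorems \ref{main} and \ref{proj} cannot be lowered. Let
\[
 A(t)=\ep\begin{pmatrix}\cos\omega t&\sin\omega t\\ \sin\omega t&-\cos\omega t\end{pmatrix},
 \qquad\omega=\ep^{-1/k},\quad t\in[0,1].
\]
Then $\|A^{(k)}\|=1$, $\gamma=2\ep$, and $\int\|P_i'\|=\frac12\ep^{-1/k}$. So the two sides of the estimate are comparable as $\ep\to0$.

Even a logarithmic divergence of the integral cannot be allowed. The curve
\[
 A(t)=t^k\begin{pmatrix}1&\theta(t)\\ \theta(t)&-1\end{pmatrix},
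 \qquad\theta(t)=\frac{\sin\log t}{\log t},\quad t\in[0,\tfrac12],
\]
is $C^k$, and $\gamma^{-1/k}$ is comparable to $1/t$. Its eigenprojections have infinite variation, because $\theta$ does.
\end{examples}

Finally we show that nonflatness is exactly the condition on the Taylor series which the conclusions require. The constructions extend Rellich's example \cite{Rel37} and \cite[Example 2.4]{PR20}. Here ``discriminant'' has its classical meaning.

\begin{theorem}[Necessity of nonflatness]\label{converse}
Let $n\ge2$. Consider a $C^\infty$-germ at $0\in\R^q$ of a family of
\begin{enumerate}
\item[(a)] Hermitian $n\times n$ matrices, where $q\ge1$, or
\item[(b)] monic complex polynomials of degree $n$, where $q\ge2$.
\end{enumerate}
Its discriminant is not flat at $0$ if and only if every $C^\infty$-family of the same kind with the same Taylor series at $0$ admits, near $0$, an orthonormal eigenbasis of bounded variation in case {\rm(a)}, or a parameterization of the roots of class $\cW$ in case {\rm(b)}.
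\end{theorem}

\begin{proof}
A function which is not flat at $0$ is nowhere flat near $0$. So one direction follows from theorems \ref{eigen} and \ref{lift}.

Suppose that the discriminant is flat at $0$. By Tougeron's theorem \cite{Tou76}, every formal solution of a system of real analytic equations is the Taylor series of a $C^\infty$-solution. Hence we may assume, without changing the Taylor series, that the discriminant vanishes identically.

The number of distinct roots is lower semicontinuous, so it is locally constant on a dense open set. Choose disjoint closed balls $B_\nu\not\ni0$ in this set which converge to $0$. On $B_\nu$ the distinct roots are smooth and have constant multiplicities, and one of them, $\lambda$, is multiple. Let $\chi_\nu\ge0$ be smooth, supported in the interior of $B_\nu$, and equal to $1$ on a smaller ball $B_\nu'$.

We shall add terms $\ep_\nu\chi_\nu F_\nu$, where $F_\nu$ involves a large frequency $\omega_\nu$. After $\omega_\nu$ has been fixed, we take $\ep_\nu>0$ so small that this term has $C^\nu$-norm at most $2^{-\nu}$ and that the roots which split off from $\lambda$ avoid the other roots. The sum of the terms is then smooth and flat at $0$.

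(a) Let $e_1,e_2$ be smooth orthonormal eigenvectors for $\lambda$ on $B_\nu$. Put
\[
 w=\cos(\omega_\nu x_1)e_1+\sin(\omega_\nu x_1)e_2,\qquad F_\nu=ww^*,
\]
with $\omega_\nu$ so large that $\int_{B_\nu'}|\nabla F_\nu|\ge1$. On $B_\nu'$ the vector $w$ spans an eigenspace of the perturbed matrix. Suppose that $u_1,\dots,u_n$ is an orthonormal eigenbasis of bounded variation near $0$. Then the $u_iu_i^*$ have bounded variation, and for large $\nu$ the sets $\{u_iu_i^*=F_\nu\}$ cover almost all of $B_\nu'$. Approximate gradients agree almost everywhere on such coincidence sets \cite[3.73]{AFP00}. So $\sum_i\int_{B_\nu'}|\nabla(u_iu_i^*)|\ge1$ for all large $\nu$, a contradiction.

(b) On $B_\nu$ write the polynomial as $(X-\lambda)^2R(X)$. Put
\[
 h=\sin(\omega_\nu x_1)+\mathrm i\sin(\omega_\nu x_2),\qquad F_\nu=-hR.
\]
On $B_\nu'$ the perturbed polynomial has the roots $\lambda\pm\sqrt{\ep_\nu h}$, which are simple where $h\ne0$. Consider the circles in $B_\nu'$, parallel to the $(x_1,x_2)$-plane, with center at a zero of $h$ and radius less than $\pi/(2\omega_\nu)$. Along each of them $h$ has winding number $\pm1$, so the two roots are interchanged. If the roots are parameterized continuously off a set $E$, then $E$ meets all these circles.

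The circles fill at least $c_\nu\omega_\nu^2$ disjoint tubes in $B_\nu'$, each the product of a punctured disc of radius $\pi/(2\omega_\nu)$ and a fixed cube in $\R^{q-2}$. Here and below $c_\nu>0$ is independent of $\omega_\nu$. On a tube, the $1$-Lipschitz mapping $x\mapsto(\text{radius},x_3,\dots,x_q)$ sends $E$ onto a set of measure at least $c_\nu/\omega_\nu$. Hence $\cH^{q-1}(E\cap B_\nu')\ge c_\nu^2\omega_\nu$, which is at least $1$ if $\omega_\nu$ is large. So $E$ has infinite measure in every neighborhood of $0$.
\end{proof}

\end{document}
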